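# A three-sentence proof of the Robinson–Amitsur embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zusmanovich proved that a finitely subdirectly irreducible algebra which embeds in a direct product embeds in an ultraproduct of the same factors. We prove this in three sentences, for arbitrary algebras, from the definitions and the ultrafilter lemma. The same argument gives his two later versions for $\kappa$-complete ultrafilters. We also show that the theorem is equivalent to the ultrafilter lemma over ZF, and that the strong compactness hypothesis in its $\kappa$-version is necessary.

## 1. The theorem and its known proofs

An *algebra* is a set with operations of an arbitrary fixed signature. A congruence is *nontrivial* if it relates two distinct elements. An algebra is *finitely subdirectly irreducible* (FSI) if any two nontrivial congruences have nontrivial intersection.

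Index sets are nonempty and filters are proper. For an ultrafilter $\mathcal U$ on $I$, the *ultraproduct* $\prod_{\mathcal U}B_i$ is the quotient of $\prod_{i\in I}B_i$ that identifies two elements when they agree on a member of $\mathcal U$.

**Theorem 1.** *Let $A$ be an FSI subalgebra of $\prod_{i\in I}B_i$. Then there is an ultrafilter $\mathcal U$ on $I$ for which the canonical homomorphism $A\to\prod_{\mathcal U}B_i$ is injective.*

This contains the main theorem of [Z1] (Theorem 1.1 there), which is stated for ideal-determined classes and defines FSI by ideals. In such a class, sending a congruence to the class of the constant $e$ is a bijection from congruences to ideals. It preserves intersections and sends equality to $\{e\}$. So the two definitions of FSI agree, and so do the two definitions of the ultraproduct.

### Previous proofs

**Supports.** The method of Robinson and Amitsur for prime rings (see [A]) was extended to ideal-determined classes in [Z1]. It was then simplified and extended to all algebras in [Z2, Theorem 1], which is the simplest published proof of Theorem 1 that I know. Its steps are as follows.

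1. For $a\ne b$ in $A$, form the set $D(a,b)=\{i:a_i\ne b_i\}$ and the principal congruence $\operatorname{Con}(a,b)$.
2. Prove that $(c,d)\in\operatorname{Con}(a,b)$ implies $D(c,d)\subseteq D(a,b)$. In [Z1] this is a computation with ideal terms.
3. Pick a pair $c\neq d$ in an intersection of principal congruences, and deduce that the sets $D(a,b)$ generate a filter.
4. Extend this filter to an ultrafilter, and check injectivity.

**Maximal filters.** The proof of Jónsson's lemma ([J]; see [BS, §IV.6]) also adapts to give Theorem 1. Call $J\subseteq I$ *faithful* if $A\to\prod_{i\in J}B_i$ is injective. By Zorn's lemma, choose a filter maximal among those consisting of faithful sets. Then prove by contradiction, using the kernels of these projections, that it is an ultrafilter. The corresponding statement for quasivarieties is the relativized Jónsson lemma of Czelakowski and Dziobiak [CD, Lemma 1.5].

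**All faithful sets.** Following Bergman and Nahlus [BN], the paper [Z3] shows that the faithful sets themselves form an ultrafilter, provided the embedding is "indecomposable". Because of this extra hypothesis, it does not prove Theorem 1.

### What is new

The proof in §2 uses the sets that are *not* faithful. They always form an ideal, and this is visible from the definition of FSI. There is then no congruence or filter to generate, no witness to pick, no maximality argument inside the faithful sets, and no extra hypothesis.

The ingredients are classical. The projection kernels and identity (1) below are Jónsson's, and the passage from an ideal to an ultrafilter is standard. The contribution of §2 is the shorter argument; the ultrafilters it produces are the same as those of Robinson and Amitsur.

Section 3 recovers the known extensions of the theorem by the same argument. The converse results in §4 are, to my knowledge, new.

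## 2. The proof

A *proper ideal on $I$* is a family of subsets that contains $\varnothing$, omits $I$, and is closed under subsets and finite unions. Equivalently, the complements of its members form a filter, called the *dual filter*. We use one standard fact, which is also step 4 of the proofs in [Z1, Z2].

**Ultrafilter lemma.** *Every filter extends to an ultrafilter. Equivalently, every proper ideal on $I$ is disjoint from some ultrafilter on $I$.*

(In ZFC, take a maximal filter $\mathcal U$ containing the given filter. If $J\notin\mathcal U$, then by maximality $J$ misses some member of $\mathcal U$, so $I\setminus J\in\mathcal U$.)

If $A$ has at most one element, any principal ultrafilter works. So assume from now on that $|A|>1$.

**Proof of Theorem 1.** For $J\subseteq I$, let $\theta_J$ be the kernel of the projection $A\to\prod_{i\in J}B_i$, and call $J$ *small* if $\theta_J$ is nontrivial, that is, if two distinct elements of $A$ agree on $J$.

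The small sets form a proper ideal on $I$: the empty set is small, $I$ is not, subsets of small sets are small, and the union of two small sets is small because $A$ is FSI and

$$\theta_{J\cup K}=\theta_J\cap\theta_K. \tag{1}$$

By the ultrafilter lemma, some ultrafilter $\mathcal U$ contains no small set, which says exactly that $A\to\prod_{\mathcal U}B_i$ is injective. ∎

Identity (1) says only that two elements agree on $J\cup K$ if and only if they agree on $J$ and on $K$. Nothing in the rest of the paper is needed for Theorem 1.

## 3. The known extensions

Let $\kappa$ be an infinite cardinal. An algebra is *$\kappa$-subdirectly irreducible* if every nonempty family of fewer than $\kappa$ nontrivial congruences has nontrivial intersection. A filter is *$\kappa$-complete* if it is closed under intersections of fewer than $\kappa$ members. In our terms, an embedding is *indecomposable* in the sense of [Z3] if, for every $J\subseteq I$, at least one of $J$ and $I\setminus J$ is small.

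**Corollary 2.** *Let $A\subseteq\prod_{i\in I}B_i$ be $\kappa$-subdirectly irreducible. Then $A\to\prod_{\mathcal U}B_i$ is injective for some $\kappa$-complete ultrafilter $\mathcal U$ on $I$ in each of the following cases:*

- *(a)* [Z2] *every $\kappa$-complete filter on $I$ extends to a $\kappa$-complete ultrafilter;*
- *(b)* [Z3] *the embedding is indecomposable.*

**Proof.** Identity (1) holds for arbitrary unions, so the filter dual to the ideal of small sets is $\kappa$-complete. In case (a), extend it to a $\kappa$-complete ultrafilter. In case (b), it is already an ultrafilter. In both cases the ultrafilter contains no small set. ∎

**Quasivarieties.** Let the $B_i$ lie in a quasivariety $\mathbf Q$, and let $A$ be a nontrivial subalgebra of a reduced product $\prod_{\mathcal F}B_i$. Assume only that $A$ is *relatively* FSI: any two nontrivial congruences with quotients in $\mathbf Q$ have nontrivial intersection.

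Let $\theta_J$ relate two elements of $A$ when their representatives agree on $J\cap S$ for some $S\in\mathcal F$. Then $A/\theta_J$ is trivial or embeds in a reduced product of the $B_i$, so it lies in $\mathbf Q$. Identity (1) still holds. Hence the sets $J$ with $\theta_J$ nontrivial form a proper ideal, and this ideal contains $I\setminus S$ for every $S\in\mathcal F$. An ultrafilter $\mathcal U$ disjoint from it therefore extends $\mathcal F$, and the induced map $A\to\prod_{\mathcal U}B_i$ is injective.

By Malcev's theorem [M, §11], every nontrivial member of the quasivariety generated by a class $\mathbf K$ embeds in a reduced product of members of $\mathbf K$. So its nontrivial relatively FSI members embed in ultraproducts of members of $\mathbf K$. This is the lemma of [CD].

## 4. The ultrafilter lemma cannot be avoided

Section 2 reduces the embedding problem to extending a filter. We now show that every filter arises from such an embedding problem. The examples are modules, which form an ideal-determined class whose ideals are the submodules. We allow arbitrary embeddings into the ultraproduct, as the statement in [Z1] does.

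**Theorem 3.** *In ZF, for every filter $\mathcal F$ on a set $I$ there are a ring $R$ and $R$-modules $V$ and $B_i$ $(i\in I)$ such that:*

1. *$V$ embeds in $\prod_{i\in I}B_i$;*
2. *$V$ is FSI;*
3. *for every ultrafilter $\mathcal U$ on $I$, the module $V$ embeds in $\prod_{\mathcal U}B_i$ if and only if $\mathcal F\subseteq\mathcal U$.*

*In ZFC, if $\mathcal F$ is $\kappa$-complete, then this $V$ is $\kappa$-subdirectly irreducible.*

**Proof.** Let $V$ be the vector space over $\mathbb F_2$ with basis $\{x_S:S\in\mathcal F\}$. For members $T\subseteq S$ of $\mathcal F$, let $g_{S,T}$ be the linear map that sends $x_S$ to $x_T$ and every other basis vector to $0$. Let $R$ be the unital subring of $\operatorname{End}(V)$ generated by these maps. Put

$$V_i=\operatorname{span}\{x_S : S\in\mathcal F,\ i\notin S\},\qquad B_i=V/V_i .$$

Each $V_i$ is an $R$-submodule, because $i\notin S$ and $T\subseteq S$ imply $i\notin T$. By construction,

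$$\text{if } x_S \text{ occurs in } v\in V \text{ and } i\in S, \text{ then } v\notin V_i. \tag{2}$$

*Part 1.* Every $S\in\mathcal F$ is nonempty, so (2) shows that $V\to\prod_{i\in I}B_i$ is injective.

*Part 2.* Let $W$ be a nonzero submodule, and let $x_S$ occur in some $v\in W$. Then $W$ contains $g_{S,T}v=x_T$ for every $T\in\mathcal F$ with $T\subseteq S$. If a second nonzero submodule $W'$ gives the set $S'$ in the same way, then $x_{S\cap S'}\in W\cap W'$.

For the last assertion of the theorem, take fewer than $\kappa$ nonzero submodules and choose such a set $S_\alpha$ for each. Then $T=\bigcap_\alpha S_\alpha$ belongs to $\mathcal F$, and all the submodules contain $x_T$.

*Part 3.* If $\mathcal F\subseteq\mathcal U$, then by (2) every nonzero $v$ has nonzero coordinates on a member of $\mathcal U$. So the canonical map is injective.

Otherwise, take $S\in\mathcal F\setminus\mathcal U$. For $i\notin S$ we have $g_{S,S}V=\{0,x_S\}\subseteq V_i$, so $g_{S,S}$ annihilates $B_i$. Since $I\setminus S\in\mathcal U$, it annihilates $\prod_{\mathcal U}B_i$. It does not annihilate $V$, so no embedding exists. ∎

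**Corollary 4.** *Over ZF, the following are equivalent: the ultrafilter lemma; Theorem 1; and Theorem 1.1 of [Z1] restricted to modules over arbitrary rings.*

**Proof.** The proof in §2 uses no choice beyond the ultrafilter lemma, so the first statement implies the second. The second contains the third. The third, applied to the modules of Theorem 3, gives an ultrafilter extending any prescribed filter. ∎

The paper [Z3] was motivated by the wish to remove the set-theoretic hypothesis from Corollary 2(a). Some substitute for it, such as indecomposability, is unavoidable.

**Corollary 5.** *In ZFC, the following are equivalent for an infinite cardinal $\kappa$:*

- *(i) Every $\kappa$-subdirectly irreducible subalgebra of a product $\prod_{i\in I}B_i$ embeds in $\prod_{\mathcal U}B_i$ for some $\kappa$-complete ultrafilter $\mathcal U$ on $I$.*
- *(ii) Every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter.*

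*In particular, a regular uncountable $\kappa$ satisfies (i) if and only if it is strongly compact.*

**Proof.** Corollary 2(a) gives (ii) ⇒ (i). For the converse, apply (i) to the modules that Theorem 3 attaches to a $\kappa$-complete filter. For regular uncountable $\kappa$, condition (ii) is the definition of strong compactness. ∎
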